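\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\dist}{dist}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\CPI}{C_{\rm PI}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{Local and semilocal Poincar\'e inequalities\\ without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Bj\"orn and Bj\"orn proved that, in a proper connected metric space with a
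locally doubling measure, a local Poincar\'e inequality improves to a
semilocal one. We show that for weak $(q,p)$-Poincar\'e inequalities, i.e.\
those with dilation constant $\la>1$, the doubling assumption can be removed
if and only if $p\le 2q$. For the usual $p$-Poincar\'e inequality the
condition is thus $p\le2$.

In this range the Poincar\'e inequality itself implies doubling, locally as
well as globally, in every metric measure space. If spheres have measure zero,
then this is true for all exponents. For $p>2q$ we construct a compact geodesic
space which supports a global weak $(q,p)$-Poincar\'e inequality although its
measure is nowhere doubling.

\medskip\noindent
\emph{Key words and phrases}: doubling measure, Laakso space, local doubling,
metric measure space, Poincar\'e inequality, semilocal Poincar\'e inequality,
upper gradient.}

\section{Introduction}

First-order analysis on metric spaces is usually built on two separate
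hypotheses, a doubling condition and a Poincar\'e inequality, see
\cite{BBbook} and \cite{HKST}. Bj\"orn--Bj\"orn~\cite{BB} showed that in proper
connected spaces it is enough to impose them near each point, since they then
hold within every ball. In this paper we determine when the doubling hypothesis
is needed for this.

Throughout, $1\le p,q<\infty$ and $\mu$ is a complete Borel measure on the
metric space $X=(X,d)$, positive and finite on every ball. We use the following
terminology, based on that of \cite{BB}.

\begin{deff}
The \emph{$(q,p)$-Poincar\'e inequality holds within} a ball $B_0$ if there are
$\CPI>0$ and $\la\ge1$ such that
\begin{equation}\label{PI}
 \biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}
 \le \CPI r_B\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B\subset B_0$ is a ball, $u$ is integrable on $\la B$ and $g$ is an
upper gradient of $u$. The inequality is \emph{weak} if $\la>1$ and
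\emph{strong} if $\la=1$. For $q=1$ it is called the $p$-Poincar\'e inequality.
The measure $\mu$ is \emph{doubling within} $B_0$ if $\mu(2B)/\mu(B)$ is
bounded over all balls $B\subset B_0$.

Either property is \emph{local} if each point is the centre of a ball within
which it holds. It is \emph{semilocal} if it holds within every ball, and
\emph{global} if in addition the constants do not depend on the ball.
\end{deff}

The main result of \cite{BB} (Theorems~1.3 and~4.4 there) says that if $X$ is
proper and connected and $\mu$ is locally doubling, then a local
$(q,p)$-Poincar\'e inequality implies a semilocal one. Under local doubling,
$\la$ can be increased at will, so nothing is lost there by assuming that
$\la>1$. Without doubling, the mean value on the right-hand side of \eqref{PI}
need not be controlled by the mean value over a larger ball, and a strong
inequality need not imply a weak one. For strong inequalities with $q\le p$,
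the doubling assumption cannot be dropped, see Example~\ref{ex-strong}. For
weak inequalities the answer depends on the exponents.

\begin{thm}\label{thm-main}
The following are equivalent\/\textup{:}
\begin{enumerate}
\item\label{m-a} $p\le 2q$\textup{;}
\item\label{m-b} in every proper connected space, a local weak
$(q,p)$-Poincar\'e inequality implies a semilocal $(q,p)$-Poincar\'e
inequality\/\textup{;}
\item\label{m-c} in every space, a local weak $(q,p)$-Poincar\'e inequality
implies that the measure is locally doubling.
\end{enumerate}
\end{thm}

In particular, doubling is a redundant assumption for weak $p$-Poincar\'e
inequalities exactly when $p\le2$, and for weak $(p,p)$-Poincar\'e inequalities
for every $p$. The positive part rests on the following result, which requires
neither completeness nor connectedness.

\begin{thm}\label{thm-doubling}
Assume that $p\le2q$, or that all spheres $\{y:d(x,y)=t\}$, $t>0$, have measure
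zero. If $X$ supports a local, semilocal or global weak $(q,p)$-Poincar\'e
inequality, then $\mu$ is respectively locally, semilocally or globally
doubling. In the global case the doubling constant depends only on $p$, $q$,
$\CPI$ and $\la$.
\end{thm}

The condition on spheres holds in weighted $\R^n$ and on weighted Riemannian
manifolds. Thus, for every $p$, a weight on $\R^n$ is $p$-admissible (i.e.\
globally doubling with a global $p$-Poincar\'e inequality) as soon as it
supports a global weak $p$-Poincar\'e inequality. Theorem~\ref{thm-doubling}
also turns the local-to-semilocal theorem into a characterization, in which all
the remaining assumptions are necessary.

\begin{thm}\label{thm-char}
Assume that $X$ is complete, and that $p\le2q$ or all spheres have measure
zero. Then $X$ supports a semilocal weak $(q,p)$-Poincar\'e inequality if and
only if it is proper and connected and supports a local weak
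$(q,p)$-Poincar\'e inequality.
\end{thm}

The negative part of Theorem~\ref{thm-main} is contained in the next result.

\begin{thm}\label{thm-ex}
Let $p>2q$ and $\la\ge2$.
\begin{enumerate}
\item\label{e-a} There is a compact geodesic space which supports a global
$(q,p)$-Poincar\'e inequality with dilation constant $\la$, and whose measure is
not doubling within any ball.
\item\label{e-b} There is a compact connected space which supports a local
$(q,p)$-Poincar\'e inequality with dilation constant $\la$, but no semilocal
$(q,p)$-Poincar\'e inequality.
\end{enumerate}
\end{thm}

Doubling has earlier been deduced from inequalities with a gain of
integrability on the left-hand side. Korobenko--Maldonado--Rios~\cite{KMR}
obtained it from Sobolev inequalities, and Alvarado--Haj\l asz~\cite{AH} adapted
their method to \eqref{PI} with $q>p$ and $\la\ge1$. Logarithmic gains were
treated by Korobenko~\cite{Kor} and Mart\'in--Ortiz~\cite{MO}. Recently
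Mart\'in~\cite{Mar} identified $L\log L$ as the threshold when $p=1$, for
measures of bounded lower local dimension and with the right-hand side
normalized by $\mu(B)$.

Some gain is needed in those settings. For instance, \cite[Example~4]{AH},
taken from Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL}, is a nondoubling measure
satisfying \eqref{PI} with $q=p$ and $\la=1$. Theorem~\ref{thm-doubling} shows
that when $\la>1$ no gain is needed, and that one can even lose half of the
exponent. Like the papers above, we test the inequality with truncated distance
functions and iterate. The additional ingredient is to exploit the denominator
$\mu(\la B)$, which is usually just estimated from below by $\mu(B)$.

Section~\ref{sect-prelim} contains the test function estimate, and
Theorem~\ref{thm-doubling} is proved in Section~\ref{sect-doubling}. In
Section~\ref{sect-semilocal} we prove Theorem~\ref{thm-char}. There we also show
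that if the right-hand side of \eqref{PI} is normalized by $\mu(B)$, then the
local-to-semilocal theorem holds without doubling for all $p$, $q$ and $\la$.
The counterexamples are constructed in Section~\ref{sect-ex}, where the proof of
Theorem~\ref{thm-main} is concluded.

\section{Upper gradients and test functions}\label{sect-prelim}

Balls are open and come with a given centre and radius $r_B$, and $\sigma B$ is
the concentric ball with radius $\sigma r_B$. The space $X$ is \emph{proper} if
its closed bounded subsets are compact. We write $d_z=d(z,\cdot\,)$ and
$u_B=\fint_Bu\,d\mu=\mu(B)^{-1}\int_Bu\,d\mu$. Recall that
$\|u-u_B\|_{L^q(B)}\le2\|u-c\|_{L^q(B)}$ for every $c\in\R$.

As in Heinonen--Koskela~\cite{HK}, a Borel function $g\ge0$ is an \emph{upper
gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant
compact rectifiable curve $\gamma$, with endpoints $x$ and $y$. The left-hand
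side is read as $\infty$ if $u(x)$ or $u(y)$ is infinite.

The test function in the next lemma is also used in \cite{Mar}.

\begin{lem}\label{lem-test}
Assume that \eqref{PI} holds for the ball $B$. Let $z\in X$, $0\le s<t$ and
\[
 \beta=\min\{\mu(B\cap\{d_z\le s\}),\,\mu(B\cap\{d_z\ge t\})\}.
\]
Then
\[
 \biggl(\frac{\beta}{\mu(B)}\biggr)^{1/q}
 \le\frac{2\CPI r_B}{t-s}
 \biggl(\frac{\mu(\{s<d_z<t\})}{\mu(\la B)}\biggr)^{1/p}.
\]
\end{lem}

\begin{proof}
Let $u=\min\{\max\{d_z,s\},t\}$. A curve joining two points with $u(x)<u(y)$ has
a subcurve along which $d_z$ goes from $u(x)$ to $u(y)$ and otherwise stays
strictly between these values. Its length is at least $u(y)-u(x)$, so
$\chi_{\{s<d_z<t\}}$ is an upper gradient of $u$. One of $|s-u_B|$ and $|t-u_B|$
is at least $\frac12(t-s)$, and the claim follows from \eqref{PI}.
\end{proof}

\begin{lem}\label{lem-clopen}
If \eqref{PI} holds for $B$ and $G\subset X$ is both open and closed, then
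$B\subset G$ or $B\cap G=\varnothing$.
\end{lem}

\begin{proof}
Zero is an upper gradient of $\chi_G$, so $\chi_G$ is constant a.e.\ in $B$.
The sets $B\cap G$ and $B\setm G$ are open, and hence one of them is empty.
\end{proof}

\begin{remark}\label{rmk-radii}
Suppose that $B=B(x,r)\subset B_0=B(x_0,r_0)$ and $r>2r_0$. Then $B=B_0$ as
sets, and either $B_0=X$ or $r\le r_0+\dist(x_0,X\setm B_0)$. So for fixed $B_0$
and $\sigma$, the quotient $\mu(\sigma B)/\mu(B)$ is bounded over all such
balls. If $X$ is connected, then necessarily $B_0=X$, since otherwise $B$ would
contain a point at distance $r_0$ from $x_0$.
\end{remark}

\section{Doubling from weak Poincar\'e inequalities}\label{sect-doubling}

We shall prove the following quantitative form of Theorem~\ref{thm-doubling}.

\begin{thm}\label{thm-quant}
Assume that the $(q,p)$-Poincar\'e inequality holds within $B(x,R)$, with
constants $\CPI$ and $\la>1$. If $p\le2q$, or if all spheres centred at $x$ have
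measure zero, then
\[
 \mu(B(x,2r))\le K\mu(B(x,r))\quad\text{for }0<r\le\tfrac12R,
\]
where $K$ depends only on $p$, $q$, $\CPI$ and $\la$.
\end{thm}

In this section all constants, including those implicit in $\lesssim$, depend
only on $p$, $q$, $\CPI$ and $\la$. We let
\[
 \tau=\sqrt\la>1\quad\text{and}\quad\eta=\tfrac13(1-1/\tau).
\]
When the centre $x$ is fixed we write $V(r)=\mu(B(x,r))$, with $V(0)=0$. The
\emph{median radius} of $B(x,r)$ is $r^*=\sup\{s\ge0:V(s)\le\frac12V(r)\}$. As
$V$ is left-continuous,
\begin{equation}\label{median}
 0\le r^*<r\quad\text{and}\quad
 V(r^*)\le\tfrac12V(r)\le\mu(\{d_x\le r^*\}).
\end{equation}

The case when $V$ is continuous is short and shows the basic mechanism.

\begin{proof}[Proof of Theorem~\ref{thm-quant} when the spheres have measure zero]
It suffices to show that $M:=V(\tau r)\lesssim m:=V(r)$ whenever $\tau r\le R$,
and we may assume that $M>2m$. By continuity there is $\rho_0\in(r,\tau r)$ with
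$V(\rho_0)=2m$. Let $\rho_1=r$, and let $\rho_{j+1}=\max\{\rho_j^*,r/\tau\}$ for
$j\ge1$ as long as $\rho_j>r/\tau$. By continuity and \eqref{median}, we have
$V(\rho_j)=2^{1-j}m$ whenever $\rho_j>r/\tau$. Since $V(r/\tau)>0$, the process
stops with $\rho_J=r/\tau$ for some $J$.

For $1\le j<J$, apply Lemma~\ref{lem-test} to $B(x,\rho_{j-1})$ with $z=x$,
$s=\rho_{j+1}$ and $t=\rho_j$. Here $\beta\ge\frac14V(\rho_{j-1})$ and
$V(\la\rho_{j-1})\ge M$, so
\[
 \rho_j-\rho_{j+1}\lesssim r(2^{-j}m/M)^{1/p}.
\]
Summation gives $(1-1/\tau)r\lesssim r(m/M)^{1/p}$, i.e.\ $M\lesssim m$.
\end{proof}

We turn to the case $p\le2q$, where $V$ may jump. By H\"older's inequality,
\eqref{PI} remains true when $p$ is increased. \emph{We therefore assume that
$p=2q$ until Theorem~\ref{thm-quant} has been proved.} The conclusion of
Lemma~\ref{lem-test} then reads
\begin{equation}\label{key}
 \beta^2\lesssim\Bigl(\frac{r_B}{t-s}\Bigr)^p
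 \frac{\mu(B)^2}{\mu(\la B)}\,\mu(\{s<d_z<t\}).
\end{equation}
The proof is divided into three lemmas. The first two show that a ball with a
much heavier dilate has a very light outer shell.

\begin{lem}\label{lem-tail}
If \eqref{PI} holds for $B(x,r)$ and $\Delta>0$, then
\[
 \mu(\{r^*+\Delta\le d_x<r\})\lesssim
 \Bigl(\frac r\Delta\Bigr)^p\frac{V(r)^2}{V(\la r)}.
\]
\end{lem}

\begin{proof}
We may assume that $r^*+\Delta<r$. Let $t_j=r^*+2^{-j}\Delta$ and
$U_j=\mu(\{t_j\le d_x<r\})$, $j\ge0$. Apply \eqref{key} to $B(x,r)$ with $z=x$,
$s=t_{j+1}$ and $t=t_j$. By \eqref{median} we have $\beta=U_j$, and so
\[
 U_j^2\le2^{p(j+1)}AU_{j+1},\quad\text{where }
 A=C\Bigl(\frac r\Delta\Bigr)^p\frac{V(r)^2}{V(\la r)}.
\]
Hence $U_0\le U_n^{2^{-n}}\prod_{k=1}^n(2^{pk}A)^{2^{-k}}$ for all $n$. Since
$U_n\le V(r)$, letting $n\to\infty$ yields $U_0\le4^pA$.
\end{proof}

\begin{lem}\label{lem-shell}
Let $B=B(x,r)$. If \eqref{PI} holds for all balls $B(x,\rho)$ with $\rho\le r$,
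then
\[
 \mu(B\setm(1-\eta)B)\lesssim\frac{\mu(B)^2}{\mu(\tau B)}.
\]
\end{lem}

\begin{proof}
Let $M=V(\tau r)$, $\rho_0=r$ and $\rho_{j+1}=\rho_j^*$ as long as
$\rho_j>r/\tau$. Since $V(\rho_j)\le2^{-j}V(r)$, there is a first $J\ge1$ with
$\rho_J\le r/\tau$. Note that $V(\la\rho_j)\ge M$ for $j<J$.

Fix $1\le j<J$ and put $m=V(\rho_j)$ and $\Delta=\frac12(\rho_j-\rho_{j+1})$.
Lemma~\ref{lem-tail}, applied to $B(x,\rho_j)$, gives
\[
 \mu(\{\rho_j-\Delta\le d_x<\rho_j\})\lesssim
 \Bigl(\frac r\Delta\Bigr)^p\frac{m^2}M.
\]
Next, apply \eqref{key} to the larger ball $B(x,\rho_{j-1})$ with $z=x$,
$s=\rho_j-\Delta$ and $t=\rho_j$. By \eqref{median} we have $\beta\ge\frac12m$,
and hence
\[
 m^2\lesssim\Bigl(\frac r\Delta\Bigr)^{2p}\,
 \frac{V(\rho_{j-1})^2}{M}\,\frac{m^2}{M}.
\]
The factor $m^2$ cancels, which is where the exponent $p=2q$ is essential. Thus
$\rho_j-\rho_{j+1}\lesssim r(2^{-j}V(r)/M)^{1/p}$, and summation shows that
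\[
 r^*=\rho_1\le r/\tau+Cr(V(r)/M)^{1/p}.
\]
If $C(V(r)/M)^{1/p}>\eta$, then $M\lesssim V(r)$ and the claim is trivial.
Otherwise $r^*\le(1-2\eta)r$, and the claim follows from Lemma~\ref{lem-tail}
with $\Delta=\eta r$.
\end{proof}

So far only concentric balls have been used. We now move the centre.

\begin{lem}\label{lem-trap}
There are constants $L,K_0>1$ with the following property. If the Poincar\'e
inequality holds within $B(x,Lr)$ and $\mu(B(x,\tau r))>K_0\mu(B(x,r))$, then
there is a set $G$ which is both open and closed and satisfies
$x\in G\subset B(x,Lr)$.
\end{lem}

\begin{proof}
Let $L_0=(\tau+1)/\eta+2$ and $L=L_0+\tau(L_0+\tau)$. Write $B=B(x,r)$,
$m=\mu(B)$, $M=\mu(\tau B)$ and $\eps=m/M<1/K_0$. We take $K_0>2$ so large that
all the quantities below which are $\lesssim\eps m$ are less than $\frac14m$. By
Lemma~\ref{lem-shell},
\begin{equation}\label{S}
 \mu(B\setm(1-\eta)B)\lesssim\eps m.
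\end{equation}
For $y\in X$, define
\begin{align*}
 a(y)&=\sup\{\rho\ge0:\mu(B\cap B(y,\rho))\le\tfrac12m\},\\
 b(y)&=\sup\{\rho\ge0:\mu(B(y,\rho))\le2m\}.
\end{align*}
These functions are finite and $1$-Lipschitz. As $M>2m$, they satisfy
\begin{equation}\label{ab}
 a(y)\ge d(x,y)-r\quad\text{and}\quad b(y)\le d(x,y)+\tau r.
\end{equation}
The set $G=\{y\in B(x,L_0r):a(y)<b(y)\}$ is open. It contains $x$, because
$a(x)=r^*<r\le b(x)$. Fix $y\in G$ and write $b=b(y)$. We claim that
\begin{equation}\label{gap}
 b\ge\tfrac12\eta r\quad\text{and}\quad a(y)\le(1-\eta)b.
\end{equation}
Since $b\le(L_0+\tau)r$, all the balls to which we apply the Poincar\'e
inequality below lie in $B(x,Lr)$.

Let $\rho>b$ and $B'=B(y,\rho)$. Then $\mu(B'\cap B)>\frac12m$ and
$\mu(B')>2m$, so by \eqref{S},
\[
 \mu(B'\cap(1-\eta)B)>\tfrac14m\quad\text{and}\quad\mu(B'\setm B)>m.
\]
In particular $2\rho\ge\eta r$, which proves the first part of \eqref{gap}. Now
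take $\rho=\tau b$ and apply \eqref{key} to $B'$ with $z=x$, $s=(1-\eta)r$ and
$t=r$. Using \eqref{S} and $\mu(B')\le\mu(\la B')$, we get
$m^2\lesssim\mu(B')\eps m$, that is,
\[
 \mu(B(y,\tau b))\gtrsim M.
\]
On the other hand, $\mu(B(y,b))\le2m$. Lemma~\ref{lem-shell}, applied to
$B(y,b)$, therefore shows that the shell $S=B(y,b)\setm B(y,(1-\eta)b)$ satisfies
$\mu(S)\lesssim\eps m$. Since $a(y)<b$, it follows that
\[
 \mu(B\cap B(y,(1-\eta)b))>\tfrac12m-\mu(S)>\tfrac14m.
\]
Finally, apply \eqref{key} to the original ball $B$, with $z=y$, $s=(1-\eta)b$
and $t=b$. As $b\ge\frac12\eta r$ and $\mu(\la B)\ge M$, this gives
\[
 \min\{\tfrac14m,\mu(B\setm B(y,b))\}^2\lesssim\frac{m^2}{M}\mu(S)
 \lesssim(\eps m)^2.
\]
Hence $\mu(B\setm B(y,b))\lesssim\eps m$, and
\[
 \mu(B\cap B(y,(1-\eta)b))\ge m-\mu(S)-\mu(B\setm B(y,b))>\tfrac12m.
\]
This completes the proof of \eqref{gap}.

By \eqref{ab} and \eqref{gap}, we have
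$\frac12\eta^2r\le\eta b\le b-a(y)\le(\tau+1)r$, and then also
$d(x,y)\le b+r\le(L_0-1)r$. Consequently,
\[
 G=\{y\in X:d(x,y)\le(L_0-1)r\text{ and }b(y)-a(y)\ge\tfrac12\eta^2r\},
\]
which is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quant} when $p\le2q$]
Let $D=\sup\{d(x,z):z\in B(x,R)\}$. If $D=0$ there is nothing to prove, so
assume that $D>0$ and put $r_0=D/(3L)$. If $y\in B(x,r_0)$ and $\rho\le2r_0$,
then $B(y,L\rho)$ is a proper subset of $B(x,R)$. Lemmas~\ref{lem-clopen}
and~\ref{lem-trap} thus show that $\mu(B(y,\tau\rho))\le K_0\mu(B(y,\rho))$. By
iteration,
\begin{equation}\label{small}
 \mu(B(y,2\rho))\lesssim\mu(B(y,\rho))
 \quad\text{for }y\in B(x,r_0)\text{ and }\rho\le r_0.
\end{equation}
This settles the case $r\le r_0$.

For larger radii, note that there is $y$ with $d(x,y)=\frac34r_0$. Otherwise
$B(x,\frac34r_0)$ would be closed, contrary to Lemma~\ref{lem-clopen}. By
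\eqref{small}, both $B(x,\frac14r_0)$ and $B(y,\frac14r_0)$ have measure
$\gtrsim V(r_0)$. For $r_0\le\rho\le D$ we apply \eqref{key} to $B(x,\rho)$ with
$z=x$, $s=\frac14r_0$ and $t=\frac12r_0$, and obtain
\[
 \frac{V(\la\rho)}{V(r_0)}\lesssim\biggl(\frac{V(\rho)}{V(r_0)}\biggr)^2.
\]
Starting from $\rho=r_0$, at most $1+\log_\la(3L)$ applications of this estimate
give $V(\rho')\lesssim V(r_0)$ for some $\rho'>D$. As
$B(x,R)\subset B(x,\rho')$, we conclude that
$V(2r)\le V(R)\lesssim V(r_0)\le V(r)$ for $r_0<r\le\frac12R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-doubling}]
The global statement is immediate from Theorem~\ref{thm-quant}. For the other
two it suffices to show that a weak Poincar\'e inequality within $5B_0$ implies
doubling within $B_0=B(x_0,r_0)$. For balls $B(x,r)\subset B_0$ with $r\le2r_0$,
use Theorem~\ref{thm-quant} with $R=4r_0$. The remaining balls are covered by
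Remark~\ref{rmk-radii}.
\end{proof}

\section{From local to semilocal inequalities}\label{sect-semilocal}

By the \emph{renormalized $(q,p)$-Poincar\'e inequality} we mean
\begin{equation}\label{PIn}
 \biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}
 \le Cr_B\biggl(\frac1{\mu(B)}\int_{\la B}g^p\,d\mu\biggr)^{1/p}.
\end{equation}
It follows from \eqref{PI}, and it is preserved when $\la$ is increased. For
this form of the inequality, neither doubling nor any restriction on the
parameters is needed. The proof is a variant of the chaining argument in
\cite[Section~4]{BB}, with chains of balls provided directly by connectedness
instead of by rectifiable curves.

\begin{thm}\label{thm-renorm}
If $X$ is proper and connected and supports a local renormalized
$(q,p)$-Poincar\'e inequality, then it supports a semilocal one.
\end{thm}

\begin{proof}
For each $x\in X$, choose a ball $B_x$ centred at $x$ such that \eqref{PIn}
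holds within $2B_x$. Since $X$ is connected, any two of these balls are joined
by a finite chain of such balls in which consecutive members intersect. Let
$B_0$ be an arbitrary ball. As $\overline{B}_0$ is compact, we can find balls
$B_1,\dots,B_N$ among the $B_x$ which cover $B_0$ and are such that each $B_j$,
$j\ge2$, meets one of $B_1,\dots,B_{j-1}$.

Let $\la_j$ be the dilation constant within $2B_j$, and let
$r'=\min_{1\le j\le N}r_{B_j}$. Choose $\la\ge\max_j\la_j$ so large that
$\bigcup_j\la_jB_j\subset B(x,\la r')$ for all $x\in B_0$. Consider a ball
$B=B(x,r)\subset B_0$. If $r\le r'$, then $B\subset2B_j$ for some $j$ and
\eqref{PIn} holds.

Assume that $r>r'$, and let $C$ denote constants independent of $B$, $u$ and
$g$. For each $j$ we have
$\|u-u_{B_j}\|_{L^q(B_j)}\le C\|g\|_{L^p(\la B)}$. If $B_i$ meets $B_j$, then
$\mu(B_i\cap B_j)>0$ and hence $|u_{B_i}-u_{B_j}|\le C\|g\|_{L^p(\la B)}$. It
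follows that
\[
 \|u-u_B\|_{L^q(B)}\le2\|u-u_{B_1}\|_{L^q(B)}\le C\|g\|_{L^p(\la B)}.
\]
Fix a finite cover of $\overline{B}_0$ by balls of radius $\frac12r'$. One of
them lies in $B$, so $1/C\le\mu(B)\le\mu(B_0)$. Since also $r>r'$, we obtain
\eqref{PIn}.
\end{proof}

We will use two facts from \cite{BB}. A locally doubling measure on a proper
space is semilocally doubling \cite[Proposition~1.2]{BB}. A complete space
carrying a semilocally doubling measure is proper
\cite[Proposition~3.4 and Lemma~3.6]{BB}.

\begin{proof}[Proof of Theorem~\ref{thm-char}]
Assume that $X$ is proper and connected and supports a local weak inequality.
By Theorem~\ref{thm-doubling}, $\mu$ is locally, and hence semilocally,
doubling. Theorem~\ref{thm-renorm} gives \eqref{PIn} within any given ball
$B_0$, and we may take $\la>1$. By semilocal doubling and
Remark~\ref{rmk-radii}, $\mu(\la B)/\mu(B)$ is bounded over the balls
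$B\subset B_0$. Thus \eqref{PI} holds within $B_0$.

Conversely, a semilocal weak inequality is in particular local, and it implies
connectedness by Lemma~\ref{lem-clopen}. By Theorem~\ref{thm-doubling}, $\mu$ is
semilocally doubling, so the complete space $X$ is proper.
\end{proof}

\begin{remark}
When $p\le2$, or spheres have measure zero, any result assuming doubling and a
weak $p$-Poincar\'e inequality (both local, both semilocal or both global) now
holds without the doubling assumption. For example, in these cases
\cite[Theorem~1.5]{BB} shows that compactly supported Lipschitz functions are
dense in the Newtonian space $N^{1,p}(X)$ whenever $X$ is proper and connected
and supports a local weak $p$-Poincar\'e inequality.
\end{remark}

\section{Counterexamples}\label{sect-ex}

The main step towards Theorem~\ref{thm-ex} is the following result.

\begin{prop}\label{prop-ex}
Let $p>2q$ and $\la\ge2$. There is a compact geodesic space $X$ such that\/\textup{:}
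\begin{enumerate}
\item\label{p-a} $X$ supports a global $(q,p)$-Poincar\'e inequality with
dilation constant $\la$\textup{;}
\item\label{p-b} $\mu$ is not doubling within any ball\/\textup{;}
\item\label{p-c} for all $\la'\ge606\la$ and $C>0$, the $(q,p)$-Poincar\'e
inequality with constants $C$ and $\la'$ fails for some balls of arbitrarily
small radius.
\end{enumerate}
\end{prop}

The idea is that in each ball almost all of the mass will sit at a single atom.
Following Laakso~\cite{La}, we glue together a Cantor set of copies of a base
space at a dense set of points. Here those points carry the atoms, and the
number of copies glued at each step grows very rapidly.

\medskip\noindent\textbf{The base space.}
Let $Y_1=E_1=[-1,1]$, $a_1=0$ and $\ell_1=1$. Suppose that the finite metric
graph $Y_{n-1}$ and the set $A_{n-1}=\{a_1,\dots,a_{n-1}\}\subset Y_{n-1}$ have
been constructed. Choose $v_n\in Y_{n-1}$ at maximal distance from $A_{n-1}$.
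Call this distance $2\ell_n$, and let $a_n'\in A_{n-1}$ be a point nearest to
$v_n$. Attach a new arc $E_n$ of length $2\ell_n$ with endpoints $v_n$ and
$a_n'$. Let $a_n$ be its midpoint, and give $Y_n=Y_{n-1}\cup E_n$ the length
metric $d_Y$.

The new arc creates no shortcuts. Hence $Y_{n-1}$ is isometrically included in
$Y_n$, the arc $E_n$ is a geodesic, and
\begin{equation}\label{parent}
 \dist(a_n,Y_{n-1})=d_Y(a_n,a_n')=\ell_n,\quad n\ge2.
\end{equation}
Let $Y$ be the completion of $\bigcup_nY_n$.

\begin{lem}\label{lem-Y}
The sequence $\ell_n$ is nonincreasing and tends to $0$, and
$\dist(y,A_{n-1})\le6\ell_n$ for all $y\in Y$ and $n\ge2$. In particular, $Y$ is
compact and geodesic, and $\{a_n\}_{n=1}^\infty$ is dense in $Y$.
\end{lem}

\begin{proof}
All points of $E_n$ are within distance $\ell_n$ of $a_n$. This shows that
$\ell_{n+1}\le\ell_n$, and that
\begin{equation}\label{half}
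 2\ell_k\le\ell_j\quad\text{if }v_k\in E_j\text{ and }j<k.
\end{equation}
Suppose that $\ell_n\to\ell>0$, and choose $n_0\ge2$ with
$\ell_{n_0}<\frac32\ell$. By \eqref{half}, $v_k\in Y_{n_0}$ for all $k>n_0$. For
$k>j>n_0$ we also have $2\ell\le d_Y(v_k,a_j)\le d_Y(v_k,v_j)+\ell_j$, so that
$d_Y(v_k,v_j)>\frac12\ell$. This contradicts the compactness of $Y_{n_0}$.

If $y\in E_k$ and $k\ge n$, then $d_Y(y,v_k)\le2\ell_k$. Either
$v_k\in Y_{n-1}$, or $v_k\in E_j$ with $n\le j<k$ and $\ell_j\ge2\ell_k$.
Repeating this, we reach $Y_{n-1}$ after a total distance of at most
$2\ell_n(1+\frac12+\dots)=4\ell_n$. From there the distance to $A_{n-1}$ is at
most $2\ell_n$. Finally, $Y$ is a complete and totally bounded length space, and
thus compact and geodesic.
\end{proof}

\noindent\textbf{The parameters.}
Let $\theta=1/q-1/p>0$ and
\[
 j(n)=\min\{j:d_Y(a_j,a_n)<12\la\ell_n\}.
\]
By \eqref{parent}, $j(n)<n$ for $n\ge2$. We shall choose masses $m_n,e_n>0$ and
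integers $N_n\ge2$. With $P_0=1$, we write
\[
 P_n=\frac1{N_1\cdots N_n},\quad \al_n=m_nP_{n-1},\quad
 M_n=\al_{j(n)}\quad\text{and}\quad w_n=\frac{e_n}{2\ell_n}.
\]
The number $e_n$ is determined from $m_n$ by
\begin{equation}\label{en}
 \Bigl(\frac{e_n}{m_n}\Bigr)^{1/q}=\Bigl(\frac{e_nP_{n-1}}{M_n}\Bigr)^{1/p},
 \quad\text{i.e.}\quad(e_nP_{n-1})^\theta=\al_n^{1/q}M_n^{-1/p}.
\end{equation}
Start with $m_1=e_1=1$ and $N_1=2$. For $n\ge2$, \eqref{en} says that
$e_n=c_nm_n^{p/(p-q)}$, where $c_n$ depends only on earlier choices. Thus
$m_n^{1/q}e_n^{-1/p}$ is a multiple of $m_n^{1/q-1/(p-q)}$, and the last
exponent is positive precisely because $p>2q$. We can therefore choose $m_n$ so
small that
\begin{equation}\label{mn}
 e_n\le m_n\le\tfrac12e_{n-1},\quad w_n\le w_{n-1}\quad\text{and}\quad
 m_n^{1/q}e_n^{-1/p}\le2^{-n}\al_{n-1}^{1/q}.
\end{equation}
After that, we choose $N_n$ so large that
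\begin{equation}\label{Nn}
 N_n\ge1/m_n\quad\text{and}\quad e_n^{-1/p}P_n^\theta\le\al_n^{1/q}.
\end{equation}
Each of $m_n$, $e_n$ and $\al_n$ is at least halved at every step. In particular
$M_n\le1$.

\medskip\noindent\textbf{The space.}
Let $\Omega=\prod_{n=1}^\infty\{1,\dots,N_n\}$, with the uniform product
probability measure $\PP$. Let $\kappa(\om,\om')$ be the first index at which
$\om$ and $\om'$ differ, with $\kappa(\om,\om)=\infty$. On $Y\times\Omega$,
define
\[
 d((y,\om),(y',\om'))=\inf_{j\le\kappa(\om,\om')}
 \bigl(d_Y(y,a_j)+d_Y(a_j,y')\bigr).
\]
This is a pseudometric. Indeed, if $j_1\le\kappa(\om,\om')$ and
$j_2\le\kappa(\om',\om'')$, then $\min\{j_1,j_2\}\le\kappa(\om,\om'')$, and the
triangle inequality follows from that in $Y$. Let $X$ be the associated metric
space. It is obtained by identifying $(a_n,\om)$ with $(a_n,\om')$ whenever
$\kappa(\om,\om')\ge n$.

Each sheet $Y\times\{\om\}$ is an isometric copy of $Y$. Points in different
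sheets are joined by a geodesic passing through a minimizing $a_j$, so $X$ is
geodesic. By Lemma~\ref{lem-Y}, the quotient map $Y\times\Omega\to X$ is
continuous, and hence $X$ is compact. Let $\sigma_k$ be $w_k$ times the length
measure on $E_k$, so that $\sigma_k(E_k)=e_k$, and put
\[
 \nu=\sum_{k=1}^\infty(m_k\delta_{a_k}+\sigma_k).
\]
Then $\nu(Y)\le4$. We let $\mu$ be the completion of the image of $\nu\times\PP$
in $X$. The point $(a_n,\om)$ is an atom of mass $\al_n$.

The \emph{index} of a ball $B(y,r)\subset Y$, and of a ball
$B((y,\om),r)\subset X$, is the least $n$ such that $d_Y(y,a_n)<r$. By
Lemma~\ref{lem-Y},
\begin{equation}\label{radius}
 r\le6\ell_n\quad\text{if the index is }n\ge2.
\end{equation}

\begin{lem}\label{lem-balls}
Let $B=B((y,\om),r)$ have index $n$, and let $(y',\om')\in B$. Then
$d_Y(y,y')<r$ and $\kappa(\om,\om')\ge n$. If $y'\in Y_{n-1}$, then
$\kappa(\om,\om')\ge n+1$. Moreover,
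\[
 \al_n\le\mu(B)\le8\al_n\quad\text{and}\quad\mu(\la B)\le8M_n.
\]
\end{lem}

\begin{proof}
Clearly $d_Y(y,y')<r$. In the infimum defining $d$, all terms with $j<n$ are at
least $r$, so $\kappa(\om,\om')\ge n$. If $y'\in Y_{n-1}$, then the term with
$j=n$ is also at least $r$, since by \eqref{parent},
\[
 d_Y(y,a_n)+d_Y(a_n,y')\ge d_Y(y,a_n)+\ell_n\ge d_Y(y,a_n')\ge r.
\]
This proves the claims about $\kappa$. As $(a_n,\om)\in B$, these claims and
\eqref{Nn} give
\[
 \al_n\le\mu(B)\le4P_n+P_{n-1}\sum_{k\ge n}(m_k+e_k)\le8\al_n.
\]
Let $j$ be the index of $\la B$. If $n\ge2$, then
$d_Y(a_j,a_n)<(\la+1)r\le12\la\ell_n$ by \eqref{radius}, and so $j\ge j(n)$. The
latter is trivial if $n=1$. Hence $\mu(\la B)\le8\al_j\le8M_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ex}]
The implicit constants in this proof depend only on $p$ and~$q$.

\ref{p-a} Let $B=B((y,\om),r)$ have index $n$. Let $B_Y=B(y,r)\subset Y$ and
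$h=(a_n,\om)\in B$. Let $u$ be integrable on $\la B$, with an upper gradient
$g$ such that $\|g\|:=\|g\|_{L^p(\la B)}<\infty$. As $h$ is an atom, $u(h)$ is
finite. By Lemma~\ref{lem-balls} it is enough to show that
\begin{equation}\label{goal}
 \|u-u(h)\|_{L^q(B)}\lesssim r\al_n^{1/q}M_n^{-1/p}\|g\|.
\end{equation}
Put
\[
 F(\om')=\biggl(\int_Y(g^p\chi_{\la B})(y',\om')\,d\nu(y')\biggr)^{1/p},
 \quad\text{so that }\|F\|_{L^p(\PP)}=\|g\|.
\]
Suppose that $(y',\om')\in B$ and $y'\in Y_k$, where $k\ge n$. Join $y'$ to
$a_n$ by a geodesic in $Y_k$, and consider its copy in the sheet
$Y\times\{\om'\}$. This curve ends at $h$, since $\kappa(\om,\om')\ge n$. Its
length is less than $2r$ and both its endpoints lie in $B$, so it stays in
$2B\subset\la B$. On $Y_k$, the measure $\nu$ is at least $w_k$ times the length
measure. H\"older's inequality thus gives
\[
 |u(y',\om')-u(h)|\le2r(rw_k)^{-1/p}F(\om').
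\]
Let $\sigma$ be a measure carried by a subset of $Y_k$. Assume that all points
$(y',\om')\in B$ lying over this subset have $\om'$ in a fixed set of
probability $\pi$. Another application of H\"older's inequality yields
\[
 \|(u-u(h))\chi_B\|_{L^q(\sigma\times\PP)}\le2rT\|g\|,
 \quad\text{where }T=(rw_k)^{-1/p}\sigma(B_Y)^{1/q}\pi^\theta.
\]
We split $\nu$ into parts and add up the corresponding numbers $T$. The part
$m_n\delta_{a_n}$ contributes nothing to the left-hand side of \eqref{goal}. The
other parts are of three kinds.

First, let $\sigma=\sum_{j<n}(m_j\delta_{a_j}+\sigma_j)$, which is carried by
$Y_{n-1}$. We take $k=n$ and, by Lemma~\ref{lem-balls}, $\pi=P_n$. If
$\sigma(B_Y)>0$, then $2r>\ell_n$ by \eqref{parent}, and so $rw_n\ge\frac14e_n$.
Hence $T\lesssim e_n^{-1/p}P_n^\theta\le\al_n^{1/q}$, by \eqref{Nn}.

Second, let $\sigma=m_k\delta_{a_k}$ with $k>n$, and $\pi=1$. If $a_k\in B_Y$,
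then $2r>\ell_k$, because $a_n\in B_Y\cap Y_{k-1}$. Hence
$T\lesssim e_k^{-1/p}m_k^{1/q}\le2^{-k}\al_n^{1/q}$, by \eqref{mn}.

Third, let $\sigma=\sigma_k$ with $k\ge n$, and $\pi=P_{n-1}$. Since $E_k$ is a
geodesic, $\sigma_k(B_Y)\le\min\{2rw_k,e_k\}$, and thus
$T\le2(e_kP_{n-1})^\theta$. By \eqref{en}, the sum of these terms is
$\lesssim(e_nP_{n-1})^\theta=\al_n^{1/q}M_n^{-1/p}$.

As $M_n\le1$, the three estimates together prove \eqref{goal}.

\ref{p-b} Every ball contains an atom $h$. Let $z\to h$ with $z\ne h$. The ball
$B(z,d(z,h))$ lies in $B(h,2d(z,h))\setm\{h\}$, so its measure tends to $0$,
while its double contains $h$.

\ref{p-c} Let $n\ge2$, $h=(a_n,\om)$ and $B=B(h,\ell_n)$. By \eqref{parent}, $B$
has index $n$ and contains no points lying over $Y_{n-1}$. Hence, by \eqref{mn},
\[
 \mu(B\setm\{h\})\le P_{n-1}\biggl(e_n+\sum_{k>n}(m_k+e_k)\biggr)
 \le3e_nP_{n-1}.
\]
Suppose that the Poincar\'e inequality with constants $C$ and $\la'$ holds for
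$B$. We use Lemma~\ref{lem-test} with $z=h$, $s=0$ and $t=\frac12\ell_n$. Then
$\beta\ge\frac12e_nP_{n-1}$, and so
\[
 \Bigl(\frac{e_n}{16m_n}\Bigr)^{1/q}
 \le4C\biggl(\frac{3e_nP_{n-1}}{\mu(\la'B)}\biggr)^{1/p}.
\]
In view of \eqref{en}, this means that
\begin{equation}\label{contra}
 \mu(\la'B)\lesssim C^pM_n.
\end{equation}

For small $\delta>0$, consider the two disjoint balls in $Y$ with radius
$\delta$ and centres $(100\la\pm1)\delta\in E_1$. Their indices are different,
and we let $n$ be the larger one. By \eqref{parent} and \eqref{radius},
\[
 \tfrac16\delta\le\ell_n<4\delta\quad\text{and}\quad
 |d_Y(a_n,a_1)-100\la\delta|<2\delta.
\]
Thus $d_Y(a_n,a_1)<606\la\ell_n$. So $\la'B$ contains the atom $(a_1,\om)$, and
$\mu(\la'B)\ge1$. On the other hand, $d_Y(a_{j(n)},a_n)<48\la\delta$, which
gives $0<d_Y(a_{j(n)},a_1)<150\la\delta$. As $\delta\to0$, we therefore have
$j(n)\to\infty$ and $M_n\to0$. Hence \eqref{contra} fails for all small
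$\delta$.
\end{proof}

Small dilation constants can be ruled out by changing the metric at large
scales only.

\begin{lem}\label{lem-shortcut}
Let $X$ be compact and connected, with more than one point, and let
$\Lambda\ge1$. There are $\eps>0$ and a metric $\tilde d$ on $X$ with
$\min\{\tilde d,\eps\}=\min\{d,\eps\}$, such that for some $\tilde d$-ball,
\eqref{PI} fails for all $\CPI$ and all $\la\le\Lambda$. The two metrics support
the same local Poincar\'e inequalities.
\end{lem}

\begin{proof}
Take $z_1\ne z_2$, and let $D=d(z_1,z_2)$ and $\eps=D/(6\Lambda)$. The formula
\[
 \tilde d(x,y)=\min\{d(x,y),\,d(x,z_1)+\eps+d(z_2,y),\,
 d(x,z_2)+\eps+d(z_1,y)\}
\]
defines a metric, and $\min\{\tilde d,\eps\}=\min\{d,\eps\}$. So $d$ and
$\tilde d$ have the same topology, the same upper gradients and the same balls
of radius at most $\eps$. Together with Remark~\ref{rmk-radii}, this proves the
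last claim.

The $\tilde d$-ball $B$ with centre $z_1$ and radius $2\eps$ contains both $z_1$
and $z_2$. Its dilate $\Lambda B$ lies in
$\{d_{z_1}<\frac13D\}\cup\{d_{z_2}<\frac13D\}$. The function
$\min\{\max\{d_{z_1},\frac13D\},\frac23D\}$ thus has an upper gradient vanishing
in $\Lambda B$, but it takes different constant values near $z_1$ and $z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
Part~\ref{e-a} is contained in Proposition~\ref{prop-ex}. For \ref{e-b}, apply
Lemma~\ref{lem-shortcut} to the same space with $\Lambda=606\la$. The new space
is compact and connected, and supports a local inequality with dilation constant
$\la$. Since it is bounded, a semilocal inequality would be global. Its dilation
constant cannot be at most $\Lambda$, by Lemma~\ref{lem-shortcut}, and it cannot
be larger than $\Lambda$, by Proposition~\ref{prop-ex}\,\ref{p-c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
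If $p\le2q$, then \ref{m-b} and \ref{m-c} follow from Theorems~\ref{thm-char}
and~\ref{thm-doubling}, respectively. If $p>2q$, then both fail by
Theorem~\ref{thm-ex}.
\end{proof}

Finally, we show that the assumption $\la>1$ is needed whenever $q\le p$.

\begin{example}\label{ex-strong}
Let $X=[0,1]$ and $d\mu=e^{-1/t}\,dt$. Since the weight is monotone, the
calculation in \cite[Example~4]{AH} applies. Namely, let $I\subset X$ be an
interval with right endpoint $b$, and let $g\in L^p(I,\mu)$ be an upper gradient
of $u$. Then $u$ has a limit $c$ at $b$, and
\[
 \int_I|u-c|^p\,d\mu\le|I|^{p-1}\int_I\int_t^bg(s)^p\,ds\,e^{-1/t}\,dt
 \le|I|^p\int_Ig^p\,d\mu.
\]
So $X$ supports a global strong $(q,p)$-Poincar\'e inequality for all $q\le p$,
although $\mu([0,2r))/\mu([0,r))\to\infty$ as $r\to0$.

Now change the metric as in Lemma~\ref{lem-shortcut}, with $\Lambda=1$. The
resulting compact connected space supports a local strong inequality, but no
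semilocal strong one. Its spheres are finite and $\mu$ is not locally doubling,
so by Theorem~\ref{thm-doubling} it supports no semilocal weak inequality
either.
\end{example}

\begin{remark}
Theorem~\ref{thm-main} covers all pairs of exponents, but the examples for
$p>2q$ have $\la\ge2$. We do not know whether, for some $p>2q$, a prescribed
dilation constant $1<\la<2$ forces the measure to be doubling.
\end{remark}

\end{document}
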